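\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cons}[theo]{Construction}
\newtheorem{example}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\renewcommand{\SS}{\mathbb S}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bL}{\overline{\Lambda}}
\DeclareMathOperator*{\colim}{colim}

\title{Explicit and optimal Breen--Deligne resolutions}
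\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Breen--Deligne resolution is a functorial resolution of an abelian group $A$ by finite sums of groups $\ZZ[A^r]$. Deligne proved that one exists, by an argument that specifies neither its terms nor its differentials. We write one down in all degrees. It has at most $2^n$ summands in degree $n$, each with $r\leq n+1$. We then find the smallest possible terms: there is a functorial resolution
\[\cdots\to\ZZ[A^4]\to\ZZ[A^3]\to\ZZ[A^2]\to\ZZ[A]\to A\to0,\]
and every Breen--Deligne resolution has a summand with $r\geq n+1$ in degree $n$. Both constructions treat additive functors as modules over the ring $Q(\ZZ)\simeq\ZZ\otimes_\SS\ZZ$, where $Q$ is MacLane's cubical construction. The second also uses B\"okstedt's calculation of $\THH(\ZZ)$.
\end{abstract}

\maketitle

\section*{Introduction}

In 1956, MacLane \cite{ML} used the cubical $Q$-construction to give every abelian group $A$ a functorial free resolution. Its terms are assembled from the groups $\ZZ[A^r]$, but infinitely many of these are needed in each positive degree. In geometry, where $A$ is a sheaf and one wants to deduce its Ext groups from the cohomology of its powers, it is better to have finitely many. A \emph{Breen--Deligne resolution} is an exact sequence
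\[\cdots\to\bigoplus_{j=1}^{b_n}\ZZ[A^{r_{n,j}}]\to\cdots\to\bigoplus_{j=1}^{b_0}\ZZ[A^{r_{0,j}}]\to A\to0\]
that is natural in $A$, the integers $b_n$ and $r_{n,j}$ being independent of $A$.

The first terms of such a resolution come from work of Eilenberg and MacLane, and were put to use by Breen \cite{Br} and Grothendieck \cite[VII.3.5]{SGA}. A few more have been written out by hand, see for instance \cite{BT}. Deligne proved that a complete resolution exists (see \cite[2.1.5]{BBM}, and \cite[Appendix to Lecture IV]{Sch} for a proof). His theorem has become a basic tool of condensed mathematics, and Djament and Touz\'e \cite{DT} have proved finiteness theorems of the same kind for much more general functors. These proofs give no formula. In the formal verification of the Clausen--Scholze theorem on liquid vector spaces, the resolution was avoided: Commelin noticed that a variant of $Q$, which is explicit but is not a resolution, suffices there (see \cite{CT}). To our knowledge, the following problem has remained open.

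\begin{prob}
Write down a Breen--Deligne resolution in all degrees, and determine how small its terms can be.
\end{prob}

We solve both parts. Theorem \ref{theo:explicit} gives a resolution whose construction involves no choices. It has $b_n\leq2^n$ and $r_{n,j}\leq n+1$, and its differential is given by formula \eqref{eq:D}. Theorem \ref{theo:main} gives a resolution whose term of degree $n$ is the single group $\ZZ[A^{n+1}]$. This cannot be improved in any degree, since by Theorem \ref{theo:lower} every Breen--Deligne resolution has $\max_jr_{n,j}\geq n+1$ for all $n$. The differentials of the second resolution can be computed by integer linear algebra, but they depend on choices and we have no closed formula for them.

Our starting point is the work of Horel and Ramzi \cite{HR}. They exhibit $Q$ as the unit among additive functors with values in the derived category, identify these functors with modules over $Q(\ZZ)\simeq\ZZ\otimes_\SS\ZZ$, and deduce a multiplicative form of the theorem of Pirashvili and Waldhausen \cite{PW} that MacLane homology is $\THH$. In this dictionary the identity functor is the module $\ZZ$. A cell structure on that module therefore gives a resolution of $A$ containing one copy of $Q(A)$ for each cell. The bar construction gives MacLane's resolution. We obtain the first of ours by replacing both the ring and the functor $Q$ with small models, and the second by using only as many cells as $\THH(\ZZ)$ dictates. The replacements are made by homological perturbation, in the spirit of effective homology \cite{RS}.

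Here is the plan.
\begin{itemize}
\item Section \ref{sec:two} recalls the $Q$-construction and the infinitely iterated bar construction.
\item Section \ref{sec:comparison} gives an explicit homotopy equivalence between them.
\item Section \ref{sec:module} turns cell resolutions of the module $\ZZ$ into functorial resolutions of $A$.
\item Section \ref{sec:small} gives a model of finite type for the complex underlying $Q(\ZZ)$.
\item Section \ref{sec:explicit} contains the explicit resolution.
\item Section \ref{sec:lower} proves the lower bound.
\item Section \ref{sec:conclusion} concludes with the resolution that attains it.
\item Appendix \ref{app:perturbation} proves the form of the perturbation lemma that we use.
\end{itemize}

\section*{Conventions}

Complexes are homologically graded, and the suspension $\Sigma C$ has differential $-d$. Tensor products are over $\ZZ$ unless otherwise indicated, and tensor products of maps obey the Koszul sign rule.

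For a commutative monoid $A$, we write $I(A)\subset\ZZ[A]$ for the augmentation ideal. It is freely generated by the elements $\bar a=[a]-[0]$ with $a\neq0$. The splitting $\ZZ[A]=\ZZ\cdot[0]\oplus I(A)$ gives, for every finite set $C$, a natural decomposition
\begin{equation}\label{eq:split}
\ZZ[A^C]=\bigoplus_{S\subset C}I(A)^{\otimes S}.
\end{equation}
By the Yoneda lemma, a map $\ZZ[A^r]\to\ZZ[A^s]$ that is natural in abelian groups is an integer combination of maps induced by $s\times r$ integer matrices. If it is natural in commutative monoids, the matrices have entries in $\NN$.

A \emph{composition} is a finite, possibly empty, sequence $\beta=(e_1,\dots,e_k)$ of positive integers. We put $|\beta|=\sum e_i$ and $\ell(\beta)=k$.

\section{Two complexes of Eilenberg and MacLane}\label{sec:two}

This section recalls two complexes from \cite{EM1,EM2}. The first is large and has a product. The second is small. Both depend only on the non-unital ring $I(A)$, and we present them in a way that makes this visible.

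\subsection{Formal complexes}

Let $J$ be a non-unital graded-commutative ring. A surjection $\pi:X\to Y$ of nonempty finite sets induces a map $\pi_*:J^{\otimes X}\to J^{\otimes Y}$, which multiplies the factors in each fiber.

\begin{defi}
A \emph{formal complex} $\mathcal C$ consists of a finite list of nonempty finite sets in each degree $n\geq0$, called its \emph{cells}, and of a differential of square zero given by matrices of integer combinations of surjections. Formal maps and homotopies are given by matrices of the same kind.

We write $\mathcal C[J]$ for the complex obtained by replacing each cell $X$ with $J^{\otimes X}$ and each surjection $\pi$ with $\pi_*$. The grading of $J$ affects the signs in $\pi_*$, but does not count towards the degree in $\mathcal C[J]$. For a commutative monoid $A$, we put $\mathcal C(A)=\mathcal C[I(A)]$.
\end{defi}

For a nonempty finite set $X$, let $\mathcal C\langle X\rangle$ be the complex freely generated by the surjections from $X$ to the cells of $\mathcal C$. It is the multilinear part of $\mathcal C[J]$, for $J$ the free non-unital commutative ring on $X$. Identities between formal maps can therefore be checked on ungraded rings. To give a formal map from a cell $X$ to $\mathcal C$ is to give an element of $\mathcal C\langle X\rangle$.

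\subsection{The cubical construction}

Let $C_n=\{0,1\}^n$. We call a subset of $C_n$ \emph{full} if it is nonempty and no coordinate is constant on it.

\begin{cons}
The cells of degree $n$ of the formal complex $Q$ are the full subsets of $C_n$. The differential is $d=\sum_{i=1}^n(-1)^{i-1}\pi_i$, where $\pi_i$ forgets the $i$-th coordinate and maps $S$ onto the full subset $\pi_i(S)$ of $C_{n-1}$.
\end{cons}

In \eqref{eq:split} for $C=C_n$, the summands with $S$ not full span the same subgroup as the cubes $C_n\to A$ that vanish on a facet (as $[0]$, if $n=0$). Restriction to a facet kills the summands with $S$ full. Hence $Q(A)$ is the usual $Q$-construction \cite[Section 2.1]{HR}, up to the overall sign of the differential.

\subsection{The iterated bar construction}

For a non-unital commutative dg-ring $J$, let $B(J)=\bigoplus_{k\geq1}(\Sigma J)^{\otimes k}$. Its differential is the sum of the tensor product differential and of
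\begin{equation}\label{eq:bar}
[u_1|\cdots|u_k]\mapsto\sum_{i=1}^{k-1}(-1)^{\nu_i}[u_1|\cdots|u_iu_{i+1}|\cdots|u_k],\qquad\nu_i=\sum_{j\leq i}(\deg u_j+1).
\end{equation}
With the shuffle product, $B(J)$ is again a non-unital commutative dg-ring. The functor $B$ preserves quasi-isomorphisms between nonnegatively graded dg-rings that are free over $\ZZ$, as one sees by filtering by $k$.

\begin{cons}
For an ungraded ring $J$, let $E[J]=\colim_j\Sigma^{-j}B^j(J)$, where the transition maps are $u\mapsto[u]$. Write $|_e$ for the bar introduced at the $e$-th iteration. Then $E_n[J]$ is the sum of one copy of $J^{\otimes(k+1)}$ for each composition $(e_1,\dots,e_k)$ of $n$, spanned by the words
\[u_0|_{e_1}u_1|_{e_2}\cdots|_{e_k}u_k.\]
The differential of a word is a sum of contributions of its bars, with signs determined by \eqref{eq:bar}.
\begin{itemize}
\item For a bar $|_1$, multiply the two adjacent letters.
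\item For a bar $|_e$ with $e\geq2$, let $U$ and $U'$ be the maximal subwords immediately to its left and right whose bars all have index $<e$. Cut $U$ and $U'$ into pieces at the bars $|_{e-1}$. Replace $U|_eU'$ by the signed sum of all shuffles of the two lists of pieces, joined by bars $|_{e-1}$.
\end{itemize}
This defines a formal complex $E$, with a cell $\{0,\dots,\ell(\beta)\}$ of degree $|\beta|$ for each composition $\beta$.
\end{cons}

\section{A comparison of the two complexes}\label{sec:comparison}

Eilenberg and MacLane proved that $Q$ and $E$ are equivalent by their method of generic acyclicity \cite{EM1}. We need specific maps, so we carry out that method with specific contractions. Until Construction \ref{cons:phi}, $X$ is a totally ordered finite set with at least two elements, and $z$ is its least element.

The group $Q_n\langle X\rangle$ has as a basis the maps $X\to C_n$ with no constant coordinate. Let $c_Q$ insert the characteristic function of $\{z\}$ as a new first coordinate. Then $dc_Q+c_Qd=1$.

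The complex $E\langle X\rangle$ has as a basis the words $w=X_0|_{e_1}\cdots|_{e_k}X_k$, where the $X_i$ are nonempty and partition $X$. We set $e_0=e_{k+1}=\infty$.

\begin{cons}
Suppose that $z\in X_i$. We distinguish three cases.
\begin{enumerate}
\item If $X_i\neq\{z\}$, let $w^+$ be obtained from $w$ by replacing $X_i$ with $(X_i\smallsetminus z)|_1z$.
\item If $X_i=\{z\}$ and $e_i>e_{i+1}$, put $e=e_{i+1}$. Let $U$ be the maximal subword beginning with $X_{i+1}$ whose bars have index $\leq e$. Let $w^+$ be obtained by replacing $z|_eU$ with $U|_{e+1}z$.
\item If $X_i=\{z\}$ and $e_i\leq e_{i+1}$, call $w$ an \emph{upper} word.
\end{enumerate}
The words of the first two kinds are called \emph{lower} words.
\end{cons}

The map $w\mapsto w^+$ is a bijection from lower words to upper words. Indeed, in an upper word the index $e_i$ is finite, because $X\neq\{z\}$. The word comes from exactly one word of the first kind if $e_i=1$, and from exactly one of the second kind otherwise.

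Define the \emph{height} of $w$ to be $0$ if $X_i\neq\{z\}$, and $\min(e_i,e_{i+1})$ otherwise. Define its \emph{position} to be the cardinality of $X_0\cup\dots\cup X_{i-1}$. We compare words by the lexicographic order on the pair (height, position).

\begin{lemm}\label{lemm:triangular}
For a lower word $w$, the chain $d(w^+)$ is the sum of $\pm w$, of a combination of upper words, and of a combination of words strictly greater than $w$.
\end{lemm}

\begin{proof}
Let $l-1$ be the height of $w$. In $w^+$ the letter $z$ stands alone, with a bar $|_l$ on its left and no bar of smaller index on its right. We examine the contribution of each bar $|_e$ of $w^+$.

The bar on the left of $z$ contributes $\pm w$ if $l=1$. If $l\geq2$, it inserts $z$ among the pieces of $U$ in all possible ways. Putting $z$ first gives $\pm w$, and the other insertions give upper words.

If the bar on the right of $z$ has index $l$, it contributes words of height $l-1$. Their position is at least that of $w^+$, which exceeds that of $w$.

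All other bars contribute words of height $l$. For $e\leq l$, the subwords that are modified do not contain $z$. For $e>l$, the same may happen. Otherwise, either $e>l+1$ and the bar on the left of $z$ stays inside one piece, or $e=l+1$ and $z$ is itself a piece, which after shuffling is next to a bar $|_l$. In neither case does a bar of index $<l$ become adjacent to $z$.
\end{proof}

For a lower word $w$, let $\sigma(w)=\pm w^+$, with the sign for which $w$ has coefficient $1$ in $d\sigma(w)$. Let $\pr$ be the projection onto the span of the lower words that kills the upper words. By the lemma, $1-\pr\,d\sigma$ is nilpotent on that span in each degree. We put
\[c_E=\sigma\sum_{j\geq0}(1-\pr\,d\sigma)^j\,\pr.\]

\begin{lemm}
We have $dc_E+c_Ed=1$ on $E\langle X\rangle$.
\end{lemm}

\begin{proof}
Let $N$ be the span of the upper words. The map $\pr\,d$ is an isomorphism from $N$ to the span of the lower words, so $E\langle X\rangle=N\oplus dN$. For $u\in N$ we have $c_Eu=0$ and $c_Edu=u$. The identity follows on both summands.
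\end{proof}

\begin{cons}\label{cons:phi}
We define formal maps $\varphi:E\to Q$ and $\psi:Q\to E$ of degree $0$, and $\theta:Q\to Q$ of degree $1$. In degree $0$ each complex has one cell, which is a point, and we take $\varphi=\psi=1$ and $\theta=0$.

A cell $X$ of positive degree has at least two elements. It is totally ordered, lexicographically in the case of $Q$. Writing $\iota$ for the identity map of $X$, we set, by recursion on the degree,
\[\varphi(\iota)=c_Q\varphi(d\iota),\qquad\psi(\iota)=c_E\psi(d\iota),\qquad\theta(\iota)=c_Q(\iota-\varphi\psi\iota-\theta d\iota).\]
\end{cons}

\begin{prop}\label{prop:QE}
The maps $\varphi$ and $\psi$ are inverse homotopy equivalences of formal complexes, and $1-\varphi\psi=d\theta+\theta d$.
\end{prop}

\begin{proof}
Assume that $d\varphi=\varphi d$, $d\psi=\psi d$ and the homotopy identity hold below the degree of $X$. Then each element to which a contraction is applied in Construction \ref{cons:phi} is a cycle, so it is the boundary of its image. This gives the three identities on $X$. The recursion for $\theta$, with the roles of $Q$ and $E$ exchanged, gives a homotopy between $\psi\varphi$ and $1$.
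\end{proof}

\section{The $Q$-construction as a module}\label{sec:module}

Horel and Ramzi prove that $Q$ is monoidally equivalent to $\ZZ\otimes_\SS-$. They also prove that the right exact functors from compact connective $\ZZ$-modules to $\ZZ$-modules are equivalent to modules over $\ZZ\otimes_\SS\ZZ$, with $Q$ corresponding to the free module \cite[Theorems 5.1 and 5.2]{HR}. In particular $A\simeq\ZZ\otimes^{\mathbf L}_{Q(\ZZ)}Q(A)$. We need this formula for actual complexes, and over a subring of $Q(\ZZ)$. For the bar resolution over $Q(\ZZ)$ itself, it goes back to MacLane \cite{ML}.

Put $\Lambda=Q(\NN)$. Viewing $Q_n(A)$ as a quotient of $\ZZ[A^{C_n}]$, we have the Dixmier product \cite[Section 2.2]{HR}
\[\Lambda_m\otimes Q_n(A)\to Q_{m+n}(A),\qquad[u]\cdot[a]=[(c,c')\mapsto u(c)a(c')].\]
It makes $\Lambda$ a dg-ring and $Q(A)$ a left dg-module, naturally in the commutative monoid $A$. For an abelian group $A$, let $\varepsilon:Q(A)\to A$ send $[a]\in Q_0(A)$ to $a$. We get a map of dg-rings $\varepsilon:\Lambda\to\ZZ$, and $\varepsilon(uv)=\varepsilon(u)\varepsilon(v)$ for $u\in\Lambda$ and $v\in Q(A)$. Note that $H_0\Lambda=I(\NN)/I(\NN)^2=\ZZ$.

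\begin{lemm}\label{lemm:NZ}
The map $\Lambda\to Q(\ZZ)$ is a quasi-isomorphism.
\end{lemm}

\begin{proof}
The complexes $B(I(\NN))$ and $B(I(\ZZ))$ compute $\Tor_{>0}(\ZZ,\ZZ)$ over $\ZZ[t]$ and over its localization $\ZZ[t^{\pm1}]$, with $t$ acting by $1$. The map between them is thus a quasi-isomorphism. So is $E(\NN)\to E(\ZZ)$, and we apply Proposition \ref{prop:QE}.
\end{proof}

\begin{defi}
A \emph{cell resolution} is a quasi-isomorphism of right dg-$\Lambda$-modules $P\to\ZZ$ where, as a graded module, $P=T\otimes\Lambda$ for a nonnegatively graded free abelian group $T$.
\end{defi}

Filtering by the degree in $T$ shows that $P\otimes_\Lambda-$ preserves quasi-isomorphisms.

\begin{prop}\label{prop:resolution}
For every cell resolution $P$ and every abelian group $A$, the natural map $P\otimes_\Lambda Q(A)\to A$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
For $A=\ZZ$ this follows from Lemma \ref{lemm:NZ}. The map $Q(A)\oplus Q(A')\to Q(A\oplus A')$ is a quasi-isomorphism \cite[Lemma 2.6]{HR}, and $Q$ preserves filtered colimits. The statement therefore holds for free abelian groups.

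In general, choose a simplicial resolution $A_\bullet\to A$ by free abelian groups. Each $A_\bullet^r\to A^r$ is a weak equivalence of simplicial sets, so $\ZZ[A_\bullet^r]$ is a resolution of $\ZZ[A^r]$. Every term of $P\otimes_\Lambda Q(A)$ is a sum of natural direct summands of such groups. Hence the total complex of $P\otimes_\Lambda Q(A_\bullet)$ maps quasi-isomorphically to $P\otimes_\Lambda Q(A)$. By the free case it also maps quasi-isomorphically to $A$.
\end{proof}

\section{A model of finite type}\label{sec:small}

The groups $\Lambda_n$ have infinite rank. We now replace $\bL=\ker\varepsilon$ with a complex of finite rank in each degree. The ingredients are classical: the decomposition into stable derived functors of symmetric powers \cite{DP}, the vanishing of stable derived functors on tensor products, and the use of the Koszul complex to pass from symmetric to exterior powers \cite{Qu}. What we need from them is a set of formulas.

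Write $\ZZ[\NN]=\ZZ[x]$ with $x=[1]-[0]$, so that $I(\NN)=x\ZZ[x]$. Then $\Lambda_n$ has as a basis the monomials in variables $x_c$, $c\in C_n$, whose support is full. We call the total degree of a monomial its \emph{weight}. The differential preserves the weight, although the Dixmier product is not homogeneous. The only basis element of weight one is the unit $x\in\Lambda_0$, and $\varepsilon(x^m)=0$ for $m\geq2$. Hence
\[\bL=\bigoplus_{m\geq2}\Lambda^{(m)},\]
where the superscript denotes the weight.

\begin{defi}
Let $\ZZ y$ be the non-unital ring on an odd element $y$ of weight one, with $y^2=0$. We put
\[K^{(m)}=\Sigma^{m-1}E[\ZZ y]^{(m)},\qquad K=\bigoplus_{m\geq2}K^{(m)}.\]
Thus $K$ has one basis element $y_\alpha=y|_{e_1}\cdots|_{e_{m-1}}y$ for each nonempty composition $\alpha=(e_1,\dots,e_{m-1})$. Its degree is $|\alpha|+\ell(\alpha)$.
\end{defi}

\begin{cons}
Let $J$ be the ideal $(x,y)$ of the graded-commutative ring $\ZZ[x,y]/(y^2)$. The group $Q_n[J]$ is spanned by the monomials with full support in polynomial variables $x_c$ and exterior variables $y_c$. Fix $m\geq2$. For $0\leq i\leq m$, let $Y_i$ be the subcomplex spanned by the monomials of degree $i$ in the $y_c$ and $m-i$ in the $x_c$. Then $Y_0=\Lambda^{(m)}$ and $Y_m=Q[\ZZ y]^{(m)}$. We use three operators.
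\begin{itemize}
\item The map $\kappa:Y_i\to Y_{i-1}$ is the odd derivation with $\kappa y_c=x_c$ and $\kappa x_c=0$.
\item The map $\eta:Y_i\to Y_{i+1}$ is defined on a monomial $\mu$ using the lexicographically least vertex $c$ of its support. We set $\eta\mu=0$ if $y_c$ divides $\mu$, and $\eta\mu=y_c\,\mu/x_c$ otherwise.
\item For $0<i<m$, the map $s:Y_i\to Y_i$ of degree $1$ is the substitution $y_c\mapsto y_{(0,c)}$, $x_c\mapsto x_{(1,c)}$. The support stays full because both kinds of variable occur.
\end{itemize}
For $1\leq i\leq m$, put $f_i=\eta(d\eta)^{i-1}:Y_0\to Y_i$ and $g_i=\kappa(s\kappa)^{i-1}:Y_i\to Y_0$. Define $f:\bL\to K$, $g:K\to\bL$ and $h:\bL\to\bL$ in weight $m$ by
\[f=\psi f_m,\qquad g=g_m\varphi,\qquad h=\sum_{i=1}^{m-1}(-1)^{i-1}g_isf_i+(-1)^{m-1}g_m\theta f_m.\]
\end{cons}

\begin{prop}\label{prop:small}
The maps $f$ and $g$ are quasi-isomorphisms of complexes, and $1-gf=dh+hd$.
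\end{prop}

\begin{proof}
The definitions give
\[\kappa^2=0,\qquad\kappa d=d\kappa,\qquad\kappa\eta+\eta\kappa=1,\qquad ds+sd=1.\]
We claim that, with $f_{m+1}=0$,
\begin{equation}\label{eq:fg}
dg_i=(-1)^{i-1}g_id,\qquad\kappa f_{i+1}=df_i-(-1)^{i-1}f_id\qquad(1\leq i\leq m).
\end{equation}
The first identity holds for $i=1$. Since $g_i\kappa=0$, it passes from $i$ to $i+1$:
\[dg_{i+1}=(-1)^{i-1}g_i(1-sd)\kappa=(-1)^ig_{i+1}d.\]
For the second, note that $\kappa f_{i+1}=(1-\eta\kappa)df_i=df_i-\eta d\kappa f_i$. We then use $\kappa f_1=1$ if $i=1$, and the identity for $i-1$ otherwise.

The case $i=m$ of \eqref{eq:fg} shows that $f_m$ and $g_m$ are chain maps between $Y_0$ and $\Sigma^{m-1}Y_m$. For $i<m$, the same identities give
\[d(g_isf_i)+(g_isf_i)d=(-1)^{i-1}(g_if_i-g_{i+1}f_{i+1}).\]
By Proposition \ref{prop:QE} we also have
\[d(g_m\theta f_m)+(g_m\theta f_m)d=(-1)^{m-1}(g_mf_m-gf).\]
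As $g_1f_1=1$, these add up to $dh+hd=1-gf$.

Finally, the sequence $0\to Y_m\to\dots\to Y_0\to0$ given by $\kappa$ is exact, and $Y_1,\dots,Y_{m-1}$ are acyclic. So $\Lambda^{(m)}$ and $K^{(m)}$ have isomorphic homology groups, and these are finitely generated. The map $g$ is surjective on homology, hence bijective, and $f$ induces its inverse.
\end{proof}

\section{The explicit resolution}\label{sec:explicit}

We now have everything needed to answer the first part of the problem. The normalized bar resolution of $\ZZ$ over $\Lambda$ is a cell resolution. By Proposition \ref{prop:resolution}, the complex
\[R(A)=\bigoplus_{k\geq0}(\Sigma\bL)^{\otimes k}\otimes Q(A)\]
is therefore a resolution of $A$. Its differential is $d+\delta$, where $d$ is the tensor product differential and, with $\nu_i$ as in \eqref{eq:bar},
\[\delta([u_1|\cdots|u_k]v)=\sum_{i=1}^{k-1}(-1)^{\nu_i}[u_1|\cdots|u_iu_{i+1}|\cdots|u_k]v-(-1)^{\nu_{k-1}}[u_1|\cdots|u_{k-1}]u_kv.\]
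On the summand $k=0$ we have $\delta=0$.

\begin{cons}
Let $W=\bigoplus_{k\geq0}(\Sigma K)^{\otimes k}$. Define $F:R(A)\to W\otimes E(A)$, $G:W\otimes E(A)\to R(A)$ and $H:R(A)\to R(A)$ on the $k$-th summands by
\begin{gather*}
F=f^{\otimes k}\otimes\psi,\qquad G=g^{\otimes k}\otimes\varphi,\\
H=(gf)^{\otimes k}\otimes\theta-\sum_{i=1}^k(gf)^{\otimes(i-1)}\otimes h\otimes1^{\otimes(k-i)}\otimes1.
\end{gather*}
Here $f$, $g$ and $h$ act on the suspensions by their underlying maps. With $d$ the tensor product differential of $W\otimes E(A)$, we put
\begin{equation}\label{eq:D}
D=d+\sum_{j\geq0}(-1)^jF(\delta H)^j\delta G.
\end{equation}
\end{cons}

The map $\delta$ lowers $k$, and $\Sigma K$ starts in degree $3$. In degree $n$ the sum thus has at most $n/3$ nonzero terms.

\begin{prop}\label{prop:reduced}
We have $D^2=0$. For every abelian group $A$, the complex $(W\otimes E(A),D)$ is a resolution of $A$, with augmentation $I(A)\to A$, $\bar a\mapsto a$.
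\end{prop}

\begin{proof}
By Propositions \ref{prop:QE} and \ref{prop:small}, the maps $F$ and $G$ commute with $d$, and $1-GF=dH+Hd$. The minus sign in $H$ accounts for the differential $-d$ of $\Sigma\bL$. All the complexes involved are nonnegatively graded and free over $\ZZ$, so $G$ is a quasi-isomorphism for $d$. Lemma \ref{lemm:perturbation}, applied to the grading by $k$, gives $D^2=0$ and a quasi-isomorphism $(W\otimes E(A),D)\to R(A)$ that is the identity in degree $0$.
\end{proof}

The terms of this resolution are sums of tensor powers of $I(A)$. It remains to put back the degenerate part.

\begin{cons}
Let $B'(A)=\bigoplus_{k\geq1}\ZZ[A^k]$ be the positive part of the unnormalized bar complex of $A$, with the shuffle product. It is the direct sum of the dg-subring $B(I(A))$ and of the dg-ideal spanned by the tuples containing a zero. That ideal is acyclic by the normalization theorem. Hence
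\[E'(A):=\colim_j\Sigma^{-j}B^{j-1}(B'(A))=E(A)\oplus E''(A),\]
where $E''(A)$, the kernel of the projection to $E(A)$, is acyclic. We have $E'_n(A)=\bigoplus_{|\beta|=n}\ZZ[A^{\ell(\beta)+1}]$. Define
\[M(A)=W\otimes E'(A),\]
with differential $D$ on $W\otimes E(A)$ and $1\otimes d$ on $W\otimes E''(A)$.
\end{cons}

\begin{theo}\label{theo:explicit}
The complex $M$ is a Breen--Deligne resolution, with the following properties.
\begin{enumerate}
\item The group $M_n(A)$ has one summand $\ZZ[A^{\ell(\beta)+1}]$ for each tuple of compositions $(\alpha_1,\dots,\alpha_k;\beta)$, with $k\geq0$ and the $\alpha_i$ nonempty, such that
\[n=|\beta|+\sum_{i=1}^k(|\alpha_i|+\ell(\alpha_i)+1).\]
In particular all exponents are at most $n+1$.
\item The number $b_n$ of summands is at most $2^n$. More precisely,
\[\sum_{n\geq0}b_nt^n=\frac1{1-2t}-\frac{t+t^2}{1-t-t^2-t^3}=1+t+2t^2+5t^3+10t^4+21t^5+\cdots.\]
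\item The components of $M_n\to M_{n-1}$ are integer combinations of matrices with entries in $\NN$ and column sums at most $2^{n/3}$.
\end{enumerate}
\end{theo}

\begin{proof}
Exactness follows from Proposition \ref{prop:reduced}, and (1) from the definitions. The bases of $K$ and $W$ have generating series $t^2/(1-t-t^2)$ and $(1-t-t^2)/(1-t-t^2-t^3)$. Compositions have generating series $(1-t)/(1-2t)$. The product of the last two series is the one in (2).

For (3), all our operators are natural in commutative monoids, so we may evaluate them on the universal element of $\ZZ[A^r]$, with $A=\NN^r$. Write $\ZZ[A]=\ZZ[t_1,\dots,t_r]$. For $v$ in a tensor power of $\ZZ[A]$, let $\|v\|$ be the maximum over $j$ of the total degree of $v$ in the copies of $t_j$. This is the largest column sum of a matrix occurring in $v$, and it equals $1$ for the universal element. It is not increased by formal maps, by the projections in \eqref{eq:split}, or by the differential of $E'$.

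By the formula for the Dixmier product, $\|uv\|\leq m\|v\|$ for $u\in\Lambda^{(m)}$. In particular $\Lambda^{(m)}\Lambda^{(m')}$ lies in weights $\leq mm'$. For a given $N$, consider the span of the tensors $u_1\otimes\dots\otimes u_k\otimes v$ with $u_i$ of weight $m_i$ and $m_1\cdots m_k\|v\|\leq N$. These spans are preserved by $d$, $\delta$, $F$, $G$ and $H$, and so by $D$. A basis element of $\Sigma K$ of weight $m\geq2$ has degree at least $2m-1$, and $m\leq2^{(2m-1)/3}$. For a summand of $M_n$ we can therefore take $N=2^{n/3}$.
\end{proof}

\begin{example}
The resolution begins with
\[\ZZ[A^4]\oplus\ZZ[A^3]^{\oplus2}\oplus\ZZ[A^2]\oplus\ZZ[A]\to\ZZ[A^3]\oplus\ZZ[A^2]\to\ZZ[A^2]\to\ZZ[A].\]
All of this belongs to the subcomplex $E'(A)$, except for the summand $\ZZ[A]$ of degree $3$, which corresponds to $y|_1y$. One finds $g(y|_1y)=x_{00}x_{11}-x_{01}x_{10}$, and on this summand $D\bar a=\pm\,\bar a|_2\bar a$. This is the classical relation saying that the symmetry $[a|_2b]$ is trivial for $a=b$.
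\end{example}

\section{A lower bound}\label{sec:lower}

The exponents in Theorem \ref{theo:explicit} cannot be lowered in any degree. The proof uses the flag complex with coefficients introduced by Lusztig \cite{Lu}. The cycle that appears in it is the one attached to a simplex in the theory of scissors congruence \cite{Du}.

\begin{theo}\label{theo:lower}
In every Breen--Deligne resolution and for every $n\geq0$, the term of degree $n$ has a summand $\ZZ[A^r]$ with $r\geq n+1$.
\end{theo}

\begin{proof}
Let $L=\ZZ^{n+1}$. For a functor $\Phi$ from abelian groups to abelian groups, define a complex by $\Fl_0(\Phi)=\Phi(L)$ and
\[\Fl_j(\Phi)=\bigoplus_{L_1\subsetneq\dots\subsetneq L_j\subsetneq L}\Phi(L_1),\]
where the $L_i$ are direct summands of $L$, possibly zero. The differential is $\sum_{i=1}^j(-1)^{i-1}\partial_i$. The map $\partial_i$ omits $L_i$, and $\partial_1$ is induced by $L_1\subset L_2$ (by $L_1\subset L$, if $j=1$). This complex depends exactly on $\Phi$.

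For $\Phi(A)=\ZZ[A^r]$, it splits as a sum over $v\in L^r$. The summand of $v$ is the augmented chain complex of the poset of proper direct summands containing all entries of $v$, with the augmentation term in degree $0$. If the entries span a group of rank $\leq n$, the poset has a least element and the summand is acyclic. Otherwise the poset is empty. Thus the homology of $\Fl(\Phi)$ is concentrated in degree $0$, and vanishes if $r\leq n$.

If $\Phi_\bullet$ is a Breen--Deligne resolution, the double complex $\Fl(\Phi_\bullet)$ now shows that $H_n\Fl(\id)$ is a subquotient of $H_0\Fl(\Phi_n)$. It suffices to prove that $H_n\Fl(\id)\neq0$. We have $\Fl_{n+1}(\id)=0$, since a flag of that length starts with $0$. So we only need a nonzero cycle of degree $n$, and we may assume $n\geq1$.

Let $p_0=0$ and let $p_1,\dots,p_{n+1}$ be a basis of $L$. For a permutation $\tau$ of $\{0,\dots,n+1\}$, let $L_j^\tau$ be the direct summand spanned by the $p_{\tau(i)}-p_{\tau(0)}$ with $i\leq j$. Put
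\[\zeta=\sum_\tau\operatorname{sgn}(\tau)\,(p_{\tau(1)}-p_{\tau(0)})\,[L_1^\tau\subset\dots\subset L_n^\tau].\]
The flag determines $\tau$ up to the exchange of $\tau(0)$ and $\tau(1)$. The two corresponding terms are equal, so $\zeta\neq0$. For $i\geq2$, the terms of $\partial_i\zeta$ cancel in pairs under the exchange of $\tau(i)$ and $\tau(i+1)$. The terms of $\partial_1\zeta$ cancel in threes under cyclic permutation of $\tau(0),\tau(1),\tau(2)$, since the edges of an oriented triangle add up to zero.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

To reach the lower bound with a single summand, we replace the bar resolution with a much smaller cell resolution. Its size is governed by $\Tor^\Lambda(\ZZ,\ZZ)$. By Lemma \ref{lemm:NZ}, this is the Hochschild homology of $Q(\ZZ)$ with coefficients in $\ZZ$, that is, the MacLane homology of $\ZZ$. By \cite{PW} or \cite[Theorem 7.1]{HR}, it is $\pi_*\THH(\ZZ)$. B\"okstedt's calculation \cite{Bo}, for which see also \cite{BCS} and \cite{FP}, then gives
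\begin{equation}\label{eq:Bokstedt}
\Tor^\Lambda_0(\ZZ,\ZZ)=\ZZ,\qquad\Tor^\Lambda_{2i-1}(\ZZ,\ZZ)=\ZZ/i,\qquad\Tor^\Lambda_{2i}(\ZZ,\ZZ)=0\qquad(i\geq1).
\end{equation}

\begin{lemm}\label{lemm:cells}
There is a cell resolution $T\otimes\Lambda$ in which $T_n$ has rank $n+1$ for every $n\geq0$.
\end{lemm}

\begin{proof}
We first construct one with a single generator in each of the degrees $0,3,4,5,\dots$. Since $\Lambda$ is nonnegatively graded with $H_0\Lambda=\ZZ$, the Hurewicz theorem holds: for a dg-module $N$ with homology bounded below, $H_*N$ and $\Tor^\Lambda_*(N,\ZZ)$ start in the same degree and agree in that degree.

Suppose that we have $P\to\ZZ$ whose cone $N$ satisfies
\[(*_i)\qquad\Tor^\Lambda_j(N,\ZZ)\cong\begin{cases}0&j<2i-1,\\\Tor^\Lambda_j(\ZZ,\ZZ)&j\geq2i-1.\end{cases}\]
By \eqref{eq:Bokstedt}, the map $\varepsilon:\Lambda\to\ZZ$ satisfies $(*_2)$. Under $(*_i)$ we have $H_{2i-1}N=\ZZ/i$. Attach to $P$ a generator of degree $2i-1$ that kills this group. The new cone $N'$ is the cone of a map $\Sigma^{2i-1}\Lambda\to N$. By the long exact sequence, its Tor groups vanish below degree $2i$ and are unchanged above it. In degree $2i$ we get the kernel of $\ZZ\to\ZZ/i$, so $H_{2i}N'\cong\ZZ$. Attach a generator of degree $2i$ that kills this group. The resulting cone satisfies $(*_{i+1})$. The union of all the stages is a cell resolution.

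The numbers $a_n$ of generators still missing form the nondecreasing sequence $0,2,3,3,4,5,\dots$. Put $c_0=0$ and $c_n=a_n-c_{n-1}$. By induction, $0\leq c_n\leq a_n$. For each $n$, add $c_n$ copies of the cone of the identity of $\Sigma^n\Lambda$. This adds $c_n+c_{n-1}=a_n$ generators in each degree $n\geq1$ and does not change the homology.
\end{proof}

\begin{theo}\label{theo:main}
There is an exact sequence, natural in the abelian group $A$,
\[\cdots\to\ZZ[A^{n+1}]\to\cdots\to\ZZ[A^3]\to\ZZ[A^2]\to\ZZ[A]\to A\to0,\]
with augmentation $[a]\mapsto a$. In each degree, both the number of summands and the exponent are the least possible for a Breen--Deligne resolution.
\end{theo}

\begin{proof}
Let $P=T\otimes\Lambda$ be as in Lemma \ref{lemm:cells}. By Proposition \ref{prop:resolution}, $P\otimes_\Lambda Q(A)=T\otimes Q(A)$ is a resolution of $A$. Its differential is the sum of $1\otimes d$ and of a natural map that strictly lowers the degree in $T$. We apply Lemma \ref{lemm:perturbation} to this grading and to the maps $1\otimes\psi$, $1\otimes\varphi$ and $1\otimes\theta$. This gives a natural differential on $T\otimes E(A)$ that makes it a resolution of $A$, with augmentation $\bar a\mapsto a$.

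A nonempty subset $\{i_0<\dots<i_k\}$ of $\{0,\dots,n\}$ is determined by the composition $\beta=(i_1-i_0,\dots,i_k-i_{k-1})$ and by $i_0$. For a given $\beta$ there are $n-|\beta|+1$ possible values of $i_0$, and this is the rank of $T_{n-|\beta|}$. Thus \eqref{eq:split} gives a natural isomorphism
\[\ZZ[A^{n+1}]\cong\ZZ\oplus\bigoplus_{|\beta|\leq n}T_{n-|\beta|}\otimes I(A)^{\otimes(\ell(\beta)+1)}=\ZZ\oplus(T\otimes E(A))_n.\]
The required resolution is the direct sum of $T\otimes E(A)$ and the constant acyclic complex $\cdots\xrightarrow{1}\ZZ\xrightarrow{0}\ZZ\xrightarrow{1}\ZZ$. The last assertion is Theorem \ref{theo:lower}.
\end{proof}

\begin{coro}
For abelian sheaves $A$ and $A'$ on any site, there is a natural spectral sequence
\[E_1^{p,q}=H^q(A^{p+1},A')\Longrightarrow\Ext^{p+q}(A,A').\]
\end{coro}

\begin{proof}
Apply Theorem \ref{theo:main} to the sections of $A$ and sheafify. Then use the identification $\Ext^q(\ZZ[A^{p+1}],A')=H^q(A^{p+1},A')$.
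\end{proof}

\begin{rem}
The resolution of Theorem \ref{theo:main} is computable. At each stage of the proof of Lemma \ref{lemm:cells}, Proposition \ref{prop:small} and Lemma \ref{lemm:perturbation} allow us to replace every copy of $\Lambda$ in $P$ with $\ZZ\oplus K$. The result is an explicit complex of finite rank in each degree, with an explicit quasi-isomorphism to $P$. The next attaching cycle can be read off from a Smith normal form.
\end{rem}

\appendix

\section{A perturbation lemma}\label{app:perturbation}

The following is a form of the homological perturbation lemma (see \cite{Cr} for this lemma and its history). We include the proof because our homotopy equivalences are not deformation retractions.

\begin{lemm}\label{lemm:perturbation}
Let $C=\bigoplus_{k\geq0}C^k$ and $C'=\bigoplus_{k\geq0}C'^k$ be direct sums of complexes. Let $F:C\to C'$ and $G:C'\to C$ be chain maps, with $G$ a quasi-isomorphism, and suppose that $1-GF=dH+Hd$. Assume that $F$, $G$ and $H$ preserve $k$. Let $\delta:C\to C$ be a map of degree $-1$ that strictly lowers $k$ and satisfies $(d+\delta)^2=0$. Put
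\[\Delta=\sum_{j\geq0}(-1)^j(\delta H)^j\delta,\qquad D=d+F\Delta G,\qquad\widetilde G=(1-H\Delta)G.\]
Then $D^2=0$, and $\widetilde G:(C',D)\to(C,d+\delta)$ is a quasi-isomorphism.
\end{lemm}

\begin{proof}
The operators $1+\delta H$ and $1+H\delta$ are invertible, and $(1+\delta H)\Delta=\delta=\Delta(1+H\delta)$. Hence
\[(1+\delta H)(d\Delta+\Delta d+\Delta GF\Delta)(1+H\delta)=d\delta+\delta d+\delta(Hd+dH+GF)\delta=0.\]
So $d\Delta+\Delta d+\Delta GF\Delta=0$. Composing with $F$ and $G$ gives $D^2=0$. The same identity, together with $\delta(1-H\Delta)=\Delta$, gives
\[\widetilde GD=dG+GF\Delta G+Hd\Delta G=dG+\Delta G-dH\Delta G=(d+\delta)\widetilde G.\]
The chain map $\widetilde G$ preserves the increasing filtrations by $k$, which are exhaustive and bounded below, and it induces $G$ on the associated graded complexes. It is therefore a quasi-isomorphism.
\end{proof}

\end{document}
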